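\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\DIV}{\textnormal{div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\ue}{u_{\eps}}
\newcommand{\he}{h_{\eps}}
\newcommand{\lle}{\ell_{\eps}}
\newcommand{\ke}{\kappa_{\eps}}
\newcommand{\se}{\sigma_{\eps}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
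\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{On the trajectory of a small rigid body in a viscous fluid: finite energy data and the sharp mass threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit trajectory of a rigid body of radius $\eps\to0$ and mass $m_\eps$ in a viscous incompressible fluid, for initial velocities which converge in $L^2$ at no prescribed rate. In dimension two, for any shape, the body follows the fluid, obeys a drag law or moves with constant velocity, according as $m_\eps|\log\eps|$ tends to zero, to a positive number or to infinity. In dimension three, for bodies with volume of order $\eps^3$, the sharp condition for following the fluid is $m_\eps/\eps\to0$, as long as the limit flow satisfies the energy equality. If $m_\eps/\eps^2\to0$, we construct weak solutions for which the body follows the limit flow for all times, whether or not this flow has singularities.
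\end{abstract}

\section{Introduction}

A rigid body moves freely in a viscous incompressible fluid which fills the rest of $\bbR^d$, $d=2,3$. We ask which path it follows when its size tends to zero. Initially the body occupies a smooth, bounded, connected open set $\calS^{in}$ with centre of mass at the origin. It has constant density $\rho_\calS$, mass $m$ and radius $\eps=\sup_{\calS^{in}}|x|$. At time $t$ it occupies $\calS(t)=h(t)+Q(t)\calS^{in}$, where $Q(t)$ is a rotation, and its velocity is
\[
u_\calS=\ell+\omega\times(x-h),\qquad \ell=h',\qquad Q'x=\omega\times Qx .
\]
For $d=2$ we read $\omega\times x$ as $\omega x^\perp$. We normalise the density and the viscosity of the fluid to one. With $\calF(t)=\bbR^d\setminus\overline{\calS(t)}$, the equations are
\begin{equation}\label{system}
\begin{gathered}
\partial_tu_\calF+u_\calF\cdot\nabla u_\calF-\Delta u_\calF+\nabla p=0,\qquad \DIV u_\calF=0\qquad\text{in }\calF(t),\\
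u_\calF=u_\calS\ \text{ on }\partial\calS(t),\qquad u_\calF\to0\ \text{ as }|x|\to\infty,\\
m\ell'=-\oint_{\partial\calS(t)}\Sigma n\,ds,\qquad (\calJ\omega)'=-\oint_{\partial\calS(t)}(x-h)\times\Sigma n\,ds .
\end{gathered}
\end{equation}
Here $\Sigma$ is the stress tensor, $n$ points into the body and $\calJ(t)$ is the inertia tensor.

Weak solutions of \eqref{system} have long been known to exist, see \cite{Serre} and the references in \cite{BN}. That a vanishing body leaves the fluid unaffected was proved, under various hypotheses, in \cite{LT,HI2,HI3,HS,FRZ2}. Less is known about the body itself. Its trajectory was first studied for strong solutions, in \cite{DR} for a disc which does not rotate and in \cite{ST} for a ball. Bravin and Ne\v{c}asov\'a showed in \cite{BN0} that the body keeps its initial velocity if $m_\eps/\eps^{1/2}\to\infty$ for $d=3$, or $m_\eps\geq c>0$ for $d=2$. In \cite{BN} they showed that a light body follows the fluid. For $d=3$ their proof requires a smooth limit flow, $|\calS^{in}_\eps|/\eps^{9/2}\to\infty$, and that the mass and the initial relative energy be $o(|\calS_\eps^{in}|^{1/3})$. For $d=2$ these two quantities must decay like a power of $\eps$. Recently Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} obtained a result of this type for clouds of many balls. It also requires a smooth limit, and an initial relative energy which is $o(\eps)$ for $d=3$ and decays like a power of $\eps$ for $d=2$.

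We remove the smoothness of the limit and the rate on the data, and we locate the threshold for the mass. Set
\[
\ke=\begin{cases}1/|\log\eps|&\text{if }d=2,\\ \eps&\text{if }d=3,\end{cases}
\qquad\qquad \se=\frac{m_\eps}{\ke},\qquad\qquad c_2=4\pi,\quad c_3=6\pi .
\]
The Stokes number $\se$ is the ratio of inertia to drag. If $u$ denotes the limit flow and $\se\to\sigma\in[0,\infty]$, the limit trajectory solves
\[
h'=u(t,h)\ \text{ if }\sigma=0,\qquad \sigma h''=c_d\big(u(t,h)-h'\big)\ \text{ if }0<\sigma<\infty,\qquad h''=0\ \text{ if }\sigma=\infty .
\]
For $d=2$ this holds for all shapes and all times. For $d=3$ we need a body with volume of order $\eps^3$, which is a ball in the intermediate case, and the energy equality for $u$. For light bodies, which include all those of bounded density, we are able to dispense with the energy equality.

The relative energy method of \cite{BN,BFRZ} divides the initial error by $\ke$, and this is why it needs a rate. We use instead an approximate solution of the adjoint linear problem as a test function. For a given function $\alpha(t)$ this yields
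\[
\int_0^T\alpha\cdot\lle\,dt=\int_0^T\!\!\int U_\eps\cdot f\,dx\,dt+\lle^{in}\cdot A(0)+Rest_\eps .
\]
Here $U_\eps$ is given by Duhamel's formula in the whole space, $f$ is a force concentrated near the body, and $A$ accounts for inertia. The point is that $Rest_\eps$ is controlled by the local $H^1$ norm of the velocity near the body, with no negative power of $\ke$.

Several ingredients come from elsewhere. Testing with solutions of the Stokes system goes back to the reciprocal theorem of Lorentz, and is used in \cite{MR,Allaire}. The $L^1_tL^\infty_x$ bound for finite energy flows is due to Foias, Guillop\'e and Temam \cite{FGT}, and was derived from Duhamel's formula by Tao \cite{Tao}. To cross singular times we use the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, which was applied to fluid trajectories in \cite{RS}.

\section{Definition of weak solutions and main results}

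Let $(\rho,u)$ be equal to $(1,u_\calF)$ in $\calF(t)$ and to $(\rho_\calS,u_\calS)$ in $\calS(t)$. We write $\|\cdot\|_p$ for the norm of $L^p(\bbR^d)$, $B_r=B_r(0)$, and $\bbP$ for the Leray projector. A \emph{test field} on $[0,T]$ is a solenoidal $\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ which is rigid on $\calS(t)$, that is, $\varphi=a(t)+b(t)\times(x-h(t))$ there.

\begin{Definition}\label{def:weak}
Let $u(0)\in L^2(\bbR^d)$ be solenoidal and rigid on $\calS^{in}$. A Hopf-Leray weak solution of \eqref{system} consists of Lipschitz functions $h$, $Q$, with $h(0)=0$ and $Q(0)=\mathbb I$, and of a solenoidal field $u\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ equal to $u_\calS$ in $\calS(t)$, such that for all $T>0$ and all test fields
\begin{gather}
\Big[\int\rho u\cdot\varphi\Big]_0^T=\int_0^T\!\!\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\nabla u:\nabla\varphi,\label{weak}\\
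\Big[\int\rho|u|^2\Big]_0^T+2\int_0^T\|\nabla u\|_2^2\leq0 .\label{energy}
\end{gather}
\end{Definition}

By the usual truncation and mollification in the frame of the body, it suffices to check \eqref{weak} for smooth compactly supported fields. So this is the notion of solution used in \cite{BN}.

Consider a sequence of such solutions $\ue$, for bodies of radius $\eps\to0$, with initial values $\ue^{in},\lle^{in},\omega_\eps^{in}$. As in \cite{BN}, we always assume $\rho_{\calS,\eps}\geq\rho_*>0$. Our hypotheses are that, for some $u^{in}\in L^2(\bbR^d)$ and $\theta>0$,
\begin{gather}
\|\ue^{in}-u^{in}\|_{L^2(\calF_\eps(0))}\to0,\qquad\int_{\calS_\eps^{in}}\rho_{\calS,\eps}|\ue^{in}|^2\to0,\label{H1}\\
\text{if }d=3:\qquad|\calS_\eps^{in}|\geq\theta\eps^3,\qquad\min(\se,1)\,\eps\,\omega_\eps^{in}\to0 .\label{H2}
\end{gather}
By Lemma \ref{lem:limit} below, a subsequence of $\ue$ converges to a Hopf-Leray solution $u$ of the Navier-Stokes equations in $\bbR^d$ with datum $u^{in}$, and $u\in L^1(0,T;C_0(\bbR^d))$ for all $T$. We fix such a subsequence and define the energy defect
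\[
\calD(T)=\|u^{in}\|_2^2-\|u(T)\|_2^2-2\int_0^T\|\nabla u\|_2^2\ \geq0 .
\]
It vanishes identically if $d=2$. If $d=3$ it vanishes when $u\in L^4((0,T)\times\bbR^3)$, and in particular as long as $u$ is a strong solution.

\begin{Theorem}\label{th:light}
Assume \eqref{H1}-\eqref{H2}, $\se\to0$ and $\se\lle^{in}\to0$. Let $T>0$. Then, up to a subsequence, $\he$ converges pointwise on $[0,T]$ to a function $h$, and
\[
\limsup_{\eps\to0}\ \sup_{t\leq T}\Big|\he(t)-\int_0^tu(s,h(s))\,ds\Big|\leq C\sqrt{\calD(T)},
\]
with $C$ independent of $T$. In particular, if $\calD(T)=0$, the convergence is uniform and
\begin{equation}\label{tracer}
h(t)=\int_0^tu(s,h(s))\,ds .
\end{equation}
\end{Theorem}

For $d=2$ the solution of \eqref{tracer} is unique \cite{CL}, so the whole sequence converges. The next result covers all larger masses.

\begin{Theorem}\label{th:heavy}
Assume \eqref{H1}-\eqref{H2}, $\se\to\sigma\in(0,\infty]$, $\lle^{in}\to\ell^0$ and $\calD(T)=0$. Then, up to a subsequence, $\he\to h$ uniformly on $[0,T]$, and
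\begin{equation}\label{inertia}
|h(t)-t\ell^0|\leq\frac{Ct}{\sigma}\int_0^t\big(\|u(s)\|_\infty+|\ell^0|\big)\,ds .
\end{equation}
Thus $h'(0)=\ell^0$, and $h(t)=t\ell^0$ if $\sigma=\infty$. If $\sigma<\infty$, and either $d=2$ or the bodies are balls, then $h\in W^{2,1}(0,T)$ and
\begin{equation}\label{drag}
\sigma h''=c_d\big(u(t,h)-h'\big).
\end{equation}
\end{Theorem}

Consequently the condition $\se\to0$ in Theorem \ref{th:light} is sharp for every admissible family of shapes. Indeed, take a smooth $u^{in}$ with $u^{in}(0)\neq0$, and cut it off near the body so that $\lle^{in}=0$ and $\omega_\eps^{in}=0$. If $\se\to\sigma>0$, then $h'(0)=0\neq u^{in}(0)$.

To go beyond the energy equality, we ask that the local energy inequality of \cite{CKN} hold in the limit.

\begin{Definition}
Let $d=3$ and $p_\eps=(-\Delta)^{-1}\DIV\DIV(\ue\otimes\ue)$. The sequence $\ue$ is asymptotically suitable if, for all $0\leq\phi\in C_c^\infty((0,\infty)\times\bbR^3)$,
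\begin{equation}\label{suitable}
\limsup_{\eps\to0}\iint2|\nabla\ue|^2\phi-|\ue|^2(\partial_t\phi+\Delta\phi)-(|\ue|^2+2p_\eps)\,\ue\cdot\nabla\phi\ \leq0 .
\end{equation}
\end{Definition}

\begin{Theorem}\label{th:global}
Let $d=3$, and let the data satisfy \eqref{H1}, $|\calS_\eps^{in}|\geq\theta\eps^3$ and $m_\eps/\eps^2\to0$.
\begin{itemize}
\item[(i)] There is an asymptotically suitable sequence of Hopf-Leray weak solutions with these data.
\item[(ii)] For every such sequence, up to a subsequence, $\he\to h$ locally uniformly on $[0,\infty)$, and \eqref{tracer} holds for all $t\geq0$.
\end{itemize}
\end{Theorem}

Finally, for smooth flows and well prepared data, we treat thin bodies and obtain convergence of the velocities. Let $\gamma_\eps$ be the largest constant such that $\gamma_\eps|a|^2\leq\|w\|_{H^1}^2$ for all solenoidal $w$ equal to $a+b\times x$ on $\calS_\eps^{in}$. For $d=3$, Sobolev's inequality gives $\gamma_\eps\geq c|\calS_\eps^{in}|^{1/3}$. For $d=2$, Lemma \ref{lem:poincare} gives $\gamma_\eps\geq c/|\log\eps|$.

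\begin{Theorem}\label{th:prepared}
Let $u\in L^\infty(0,T;H^k)\cap L^2(0,T;H^{k+1})$, $k>d/2+1$, solve the Navier-Stokes equations with datum $u^{in}$. In place of \eqref{H1}-\eqref{H2}, assume $(m_\eps+\eps^d)/\gamma_\eps\to0$. Then, for small $\eps$,
\[
\int_0^T|\lle-u(t,\he)|^2\,dt\leq\frac C{\gamma_\eps}\Big(\int\rho_\eps(0)|\ue^{in}-u^{in}|^2+m_\eps+\eps^d\Big).
\]
If the right-hand side tends to zero, then $\he$ converges in $H^1(0,T)$ to the solution of \eqref{tracer}.
\end{Theorem}

This gives the conclusion of \cite[Theorem 2]{BN} with $\eps^9$ in place of $\eps^{9/2}$ for $d=3$, and with no condition on the volume for $d=2$.

\begin{Remark}
Three questions are left open, all for $d=3$. We do not treat thin bodies without a rate on the data. We do not identify the analogue of \eqref{drag} for bodies other than balls. We do not prove \eqref{tracer} when $\calD(T)>0$ and $m_\eps$ lies between $\eps^2$ and $\eps$.
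\end{Remark}

\section{Proof of Theorems \ref{th:light}, \ref{th:heavy} and \ref{th:prepared}}

The main tool is the duality formula of Lemma \ref{lem:main}, whose proof is postponed to Section \ref{sec:dual}. We first introduce a restriction operator and pass to the limit in the fluid. Except in Section \ref{sec:prep}, we assume \eqref{H1}-\eqref{H2}. Then
\begin{equation}\label{apriori}
\|\ue\|_{L^\infty(0,T;L^2)}+\|\ue\|_{L^2(0,T;H^1)}\leq C,\qquad\|\lle\|_{L^2(0,T)}\leq C\ke^{-1/2}.
\end{equation}
The first bound is \eqref{energy}. The second follows from $|\lle|\leq|\calS_\eps^{in}|^{-1/6}\|\ue\|_6$ if $d=3$, and from Lemma \ref{lem:poincare} if $d=2$.

\subsection{The restriction operator}

Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{B_1}$. Write $y=x-\he(t)$ and $D_t=\partial_t+\lle\cdot\nabla$. For a solenoidal field $\psi$ set, in dimension three and two respectively,
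\[
\calC\psi=\mathrm{curl}\Big(\chi\big(\tfrac y\eps\big)\int_0^1s\,\psi(\he+sy)\times y\,ds\Big),\qquad
\calC\psi=\nabla^\perp\Big(\chi\big(\tfrac y\eps\big)\int_0^1\psi(\he+sy)\cdot y^\perp ds\Big).
\]
The integrals are potentials of $\psi$. Hence $\calC\psi$ is solenoidal, supported in $B_{2\eps}(\he)$ and equal to $\psi$ in $B_\eps(\he)$. Put $c[\psi]=\calC(\psi-\psi(t,\he))$. The field $\psi-c[\psi]$ equals $\psi(t,\he)$ on the body, and is an explicit variant of the restriction used in \cite{FRZ,BN}. Since $\calC$ commutes with $D_t$, and the curl falls either on $\chi$ or on the potential,
\begin{equation}\label{cbound}
\eps^{-1}|c[\psi]|+|\nabla c[\psi]|\leq C\sup_{B_{2\eps}(\he)}|\nabla\psi|,\qquad|D_tc[\psi]|\leq C\sup_{B_{2\eps}(\he)}|D_t\psi| .
\end{equation}

For a solenoidal $\psi$, not necessarily rigid on the body, define
\begin{align}
\calR_T(\psi)&=\int_0^T\!\!\int\ue\cdot(\partial_t\psi+\ue\cdot\nabla\psi)-\nabla\ue:\nabla\psi\ -\Big[\int\ue\cdot\psi\Big]_0^T\notag\\
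&=\int_0^T\!\!\int\ue\cdot D_t\psi-\big((\ue-\lle)\cdot\nabla\ue\big)\cdot\psi-\nabla\ue:\nabla\psi\ -\Big[\int\ue\cdot\psi\Big]_0^T.\label{res}
\end{align}
If $\varphi$ is a test field, then $\partial_t\varphi+\ue\cdot\nabla\varphi=a'+b'\times y+b\times(\omega_\eps\times y)$ on the body. Therefore \eqref{weak} reads
\begin{equation}\label{weak2}
\calR_T(\varphi)+\big(1-\rho_{\calS,\eps}^{-1}\big)\Big(\int_0^T(m_\eps\lle\cdot a'+\calJ_\eps\omega_\eps\cdot b')-\big[m_\eps\lle\cdot a+\calJ_\eps\omega_\eps\cdot b\big]_0^T\Big)=0 .
\end{equation}

\begin{Lemma}\label{lem:res}
Let $\psi\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ be solenoidal and Lipschitz in $(t,x)$, with norm $N$ in $W^{1,\infty}((0,T)\times\bbR^d)$. Then
\[
\sup_{t\leq T}|\calR_t(\psi)|\leq C\big(\ke^{1/2}\sup|\psi|+\eps^{1/3}N\big).
\]
\end{Lemma}

\begin{proof}
For $\beta\in\bbR^d$ let $\Theta_\beta=\calC\beta$ if $d=3$. If $d=2$ let $\Theta_\beta=8\pi\ke\Theta_\beta^{\sqrt\eps}(y)$, with the notation of Appendix \ref{app:stokeslet}. In both cases $\Theta_\beta$ is solenoidal, linear in $\beta$, equal to $\beta$ in $B_\eps(\he)$, and
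\[
\|\Theta_\beta\|_2\leq C(\eps\ke)^{1/2}|\beta|,\qquad\|\Theta_\beta\|_3\leq C\eps^{1/3}|\beta|,\qquad\|\nabla\Theta_\beta\|_2\leq C\ke^{1/2}|\beta| .
\]
Take $\beta=\psi(t,\he)$ and $w=c[\psi]+\Theta_\beta$. Then $\psi-w$ vanishes on the body, so $\calR_t(\psi)=\calR_t(w)$ by \eqref{weak2}. By \eqref{cbound},
\begin{gather*}
\|w\|_2\leq CN(\eps\ke)^{1/2},\qquad\|D_tw\|_2\leq CN(1+|\lle|)(\eps\ke)^{1/2},\\
\|w\|_3\leq CN\eps^{1/3},\qquad\|\nabla w\|_2\leq C\big(\ke^{1/2}\sup|\psi|+\eps N\big).
\end{gather*}
Insert these bounds in \eqref{res}, and use \eqref{apriori} and $H^1\subset L^6$.
\end{proof}

\subsection{The limit of the fluid velocity}

Let $\Gamma_\tau=e^{\tau\Delta}\bbP$ and
\[
U_\eps(t)=\Gamma_t\ue(0)-\int_0^t\Gamma_{t-s}\DIV(\ue\otimes\ue)(s)\,ds .
\]
If $f\in C([0,T];H^k)$ for all $k$, the field $\Psi(s)=\int_s^T\Gamma_{t-s}f(t)\,dt$ solves $-\partial_s\Psi-\Delta\Psi=\bbP f$ with $\Psi(T)=0$. By Fubini's theorem,
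\begin{equation}\label{adjoint}
\calR_T(\Psi)=\int_0^T\!\!\int(U_\eps-\ue)\cdot f .
\end{equation}

\begin{Lemma}\label{lem:limit}
Up to a subsequence, for every $T$, $\ue(t)\rightharpoonup u(t)$ in $L^2$ uniformly on $[0,T]$, and $\ue\to u$ in $L^2(0,T;L^2_{loc})$. The limit $u$ is a Hopf-Leray solution with datum $u^{in}$ and belongs to $L^1(0,T;C_0)$. With $C$ independent of $T$,
\[
\limsup_{\eps\to0}\Big(\|\nabla(\ue-u)\|_{L^2(0,T;L^2)}+\|U_\eps-u\|_{L^1(0,T;L^\infty)}\Big)\leq C\sqrt{\calD(T)} .
\]
\end{Lemma}

\begin{proof}
For solenoidal $\psi\in C_c^\infty(\bbR^d)$, Lemma \ref{lem:res} shows that $t\mapsto\int\ue\cdot\psi$ is uniformly close to an equicontinuous sequence. This gives the uniform weak convergence. With \eqref{apriori} and Rellich's theorem it gives the strong local convergence. By Lemma \ref{lem:res} again, $u$ is a weak solution, so it satisfies Duhamel's formula.

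Since $\mathbf 1_{\calF_\eps(T)}\ue(T)\rightharpoonup u(T)$, we obtain from \eqref{energy} and \eqref{H1}
\[
2\limsup\int_0^T\|\nabla\ue\|_2^2\leq\|u^{in}\|_2^2-\|u(T)\|_2^2 .
\]
Hence $\calD(T)\geq0$. Expanding the square, we get $2\limsup\int_0^T\|\nabla(\ue-u)\|_2^2\leq\calD(T)$.

We now subtract the Duhamel formulas for $U_\eps$ and $u$. The linear terms converge in $L^1(0,T;L^\infty)$ because $\|\Gamma_tv\|_\infty\leq Ct^{-d/4}\|v\|_2$.

If $d=2$, then $\calD=0$, and Ladyzhenskaya's inequality gives $\ue\to u$ in $L^4((0,T)\times\bbR^2)$. So $\ue\cdot\nabla\ue\to u\cdot\nabla u$ in $L^{4/3}((0,T)\times\bbR^2)$, and we conclude by $\|\Gamma_tv\|_\infty\leq Ct^{-3/4}\|v\|_{4/3}$.

If $d=3$, let $v,w\in H^1$, and let $v^*,w^*$ have Fourier transforms $|\hat v|,|\hat w|$. By Hardy's inequality,
\begin{equation}\label{bilinear}
\int_0^\infty\|\Gamma_\tau\DIV(v\otimes w)\|_\infty\,d\tau\leq C\int\frac{|\hat v|*|\hat w|}{|\xi|}\,d\xi=C\int\frac{v^*w^*}{|x|^2}\,dx\leq C\|\nabla v\|_2\|\nabla w\|_2 .
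\end{equation}
We apply this to $(\ue-u)\otimes\ue$ and $u\otimes(\ue-u)$. The same estimates, applied to $u$ alone, show that $u\in L^1(0,T;C_0)$.
\end{proof}

\subsection{The duality formula}

Put $\delta=\ke^{5/4}$. We call a Lipschitz function $\alpha:[0,T]\to\bbR^d$ \emph{admissible} if $|\alpha|\leq1$, $|\alpha'|\leq2/\delta$ and $\alpha(T)=0$.

\begin{Lemma}\label{lem:main}
There are radii $r_\eps\to0$ with the following property. Let $\alpha$ be admissible and $q=\min(1,\|\alpha\|_{L^1}/\se)$. Then there are a field $f$, with $f(t)$ supported in $\overline{B_{2r_\eps}(\he(t))}$, and a Lipschitz function $A$ such that, with $F(t)=\int f(t,x)\,dx$,
\begin{gather}
\|f(t)\|_1\leq Cq,\qquad A'=F-\alpha,\qquad A(T)=0,\qquad|A|\leq C\se q,\label{fA}\\
\int_0^T\alpha\cdot\lle=\int_0^T\!\!\int U_\eps\cdot f+\lle^{in}\cdot A(0)+Rest_\eps .\label{dual}
\end{gather}
Uniformly in $\alpha$,
\[
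|Rest_\eps|\leq C\|g_\eps\|_{L^2(0,T)}^{d-1}+o(1),\qquad g_\eps=\|\nabla\ue\|_{L^2(B_{2r_\eps}(\he))}+\|\ue\|_{L^6(B_{2r_\eps}(\he))}.
\]
If $d=2$ or the bodies are balls, then also $F-c_dA/\se\to0$ in $L^1(0,T)$. The constants in \eqref{fA} do not depend on $T$, and neither does the one in front of $\|g_\eps\|^2$ when $d=3$.
\end{Lemma}

\subsection{Proof of Theorems \ref{th:light} and \ref{th:heavy}}\label{sec:main}

The balls $B_{2r_\eps}(\he)$ have vanishing measure. So Lemma \ref{lem:limit} and dominated convergence give $\limsup\|g_\eps\|_{L^2(0,T)}\leq C\sqrt{\calD(T)}$. In both theorems $\min(\se,1)\lle^{in}$ is bounded. Hence the right-hand side of \eqref{dual} is bounded, uniformly in $\alpha$.

Let $E_t(s)=\min\big(1,(t-s)_+/\delta\big)$, extend $\he$ by zero to negative times, and define
\[
\bar h_\eps(t)=\frac1\delta\int_{t-\delta}^t\he=\int_0^TE_t\,\lle .
\]
By \eqref{apriori}, $|\bar h_\eps-\he|\leq C(\delta/\ke)^{1/2}\to0$. Let $n(t)$ be a unit vector in the direction of $\bar h_\eps'(t)$. The function $\alpha(s)=\delta^{-1}\int_s^{\min(s+\delta,T)}n$ is admissible, and therefore
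\begin{equation}\label{BV}
\int_0^T|\bar h_\eps'|=\int_0^T\alpha\cdot\lle\leq C .
\end{equation}
By Helly's theorem, a subsequence of $\he$ converges pointwise to some $h$. Since $u\in L^1(0,T;C_0)$, dominated convergence gives
\[
\int_0^T\sup_{|x-\he(t)|\leq2r_\eps}|u(t,x)-u(t,h(t))|\,dt\to0 .
\]
Thus, for any sequence of admissible functions $\alpha_\eps$,
\begin{equation}\label{key}
\limsup_{\eps\to0}\Big|\int_0^T\alpha_\eps\cdot\lle-\int_0^TF_\eps\cdot u(t,h(t))\,dt-\lle^{in}\cdot A_\eps(0)\Big|\leq C\sqrt{\calD(T)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:light}]
By \eqref{fA}, $A_\eps\to0$ uniformly and $A_\eps'$ is bounded. So $F_\eps-\alpha_\eps\to0$ weakly-$*$ in $L^\infty(0,T)$. Moreover $\lle^{in}\cdot A_\eps(0)\to0$. Apply \eqref{key} with $\alpha_\eps=E_{t_\eps}n_\eps$, where $t_\eps\in[0,T]$ and the unit vectors $n_\eps$ are arbitrary. This gives the estimate.
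\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heavy}]
Now $A_\eps(0)=\int_0^T(\alpha_\eps-F_\eps)$ is bounded, and \eqref{key} becomes
\begin{equation}\label{key2}
\int_0^T\alpha_\eps\cdot(\lle-\ell^0)=\int_0^TF_\eps\cdot\big(u(s,h(s))-\ell^0\big)\,ds+o(1),\qquad|F_\eps|\leq\frac{C\|\alpha_\eps\|_{L^1}}{\se}.
\end{equation}
The choice $\alpha_\eps=(E_{t_\eps}-E_{s_\eps})n_\eps$ gives $|\he(t_\eps)-\he(s_\eps)|\leq C|t_\eps-s_\eps|+o(1)$, so the convergence is uniform. Since $g_\eps$ and $U_\eps-u$ tend to zero on $(0,T)$, formula \eqref{key2} also holds with any $t\leq T$ in place of $T$. With $\alpha_\eps=E_tn$ it yields \eqref{inertia}.

In the last case of the theorem, $A_\eps'-c_dA_\eps/\sigma+\alpha_\eps\to0$ in $L^1$ and $A_\eps(T)=0$. For $\alpha_\eps=E_tn$ this forces $F_\eps(s)\to(1-e^{-c_d(t-s)_+/\sigma})n$ in $L^1$, and $F_\eps$ is bounded. Hence
\[
h(t)=t\ell^0+\int_0^t\big(1-e^{-c_d(t-s)/\sigma}\big)\big(u(s,h(s))-\ell^0\big)\,ds,
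\]
which is the integral form of \eqref{drag}.
\end{proof}

\subsection{Proof of Theorem \ref{th:prepared}}\label{sec:prep}

Here we follow the relative energy method of \cite{BN}. We have $u\in L^\infty(0,T;W^{1,\infty})$, and $\lambda=1+\|\partial_tu\|_\infty$ belongs to $L^2(0,T)$. Set $\beta=u(t,\he)$, $v=u-c[u]$ and $w=\ue-v$. We combine \eqref{energy}, the identity \eqref{weak} for $\varphi=v$, and $\frac d{dt}\int\rho_\eps|v|^2=2\int\rho_\eps v\cdot(\partial_tv+\ue\cdot\nabla v)$. This gives
\[
\frac12\Big[\int\rho_\eps|w|^2\Big]_0^t+\int_0^t\|\nabla w\|_2^2\leq\int_0^tI,\qquad I=-\int\rho_\eps w\cdot(\partial_tv+\ue\cdot\nabla v)-\int\nabla v:\nabla w .
\]
By the equation for $u$,
\begin{align*}
I={}&-(m_\eps-|\calS_\eps^{in}|)\,\beta'\cdot(\lle-\beta)+\int w\cdot\partial_tc[u]+\int\nabla c[u]:\nabla w\\
&-\int w\cdot(w\cdot\nabla v+v\cdot\nabla v-u\cdot\nabla u).
\end{align*}
By \eqref{cbound}, $|\beta'|+|\partial_tc[u]|\leq C(\lambda+|\lle-\beta|)$, and $v$, $\nabla v$, $\nabla c[u]$ are bounded. The fields $c[u]$ and $v\cdot\nabla v-u\cdot\nabla u$ are supported in $B_{2\eps}(\he)$. Therefore
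\[
I\leq C(m_\eps+\eps^d)\big(\lambda^2+|\lle-\beta|^2\big)+C\|w\|_2^2+\tfrac14\|\nabla w\|_2^2 .
\]
Since $\gamma_\eps|\lle-\beta|^2\leq\|w\|_{H^1}^2$, the term containing $|\lle-\beta|^2$ can be absorbed for small $\eps$. Also $\int\rho_\eps|c[u]|^2\leq C(m_\eps+\eps^d)$. Gr\"onwall's inequality now bounds $\int_0^T\|w\|_{H^1}^2$ by a constant times the bracket in the statement, which proves the estimate. The last assertion follows because $u$ is Lipschitz in $x$. \qed

\section{Proof of Lemma \ref{lem:main}}\label{sec:dual}

The limit flow does not appear in this section, and we drop the index $\eps$.

\subsection{Dimension two}

Let $r=\kappa^2$, $L=\log(r/\eps)$ and $\mu=mL/4\pi$. Then $\kappa L\to1$. Define
\[
F(s)=\frac1\mu\int_s^Te^{-(t-s)/\mu}\alpha(t)\,dt,\qquad A=\mu F,\qquad f(t,x)=f^r_{F(t)}(x-h(t)),
\]
with the notation of Appendix \ref{app:stokeslet}. Then \eqref{fA} holds, and $F-4\pi A/\sigma=(1-\kappa L)F\to0$. Since $\alpha(T)=0$, we also have $|F'|\leq2/\delta$.

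We use \eqref{weak2} with $\varphi=\Theta^r_{F(t)}(x-h(t))$, for which $ma=A$ and $b=0$. As $|\calS^{in}||\ell|\leq C\eps$, the terms with the factor $\rho_\calS^{-1}$ are $O(\eps L/\delta)$. By \eqref{apriori} and \eqref{thetabound}, all the terms of \eqref{res} except the viscous one are $O(r/\delta+r\kappa^{-1/2}+r^{2/3})=o(1)$. For the viscous term, \eqref{thetaeq}, Poincar\'e's inequality and Lemma \ref{lem:poincare} give
\[
\int\nabla u:\nabla\varphi=\int u\cdot f^\eps_F(x-h)-\int u\cdot f=F\cdot\ell+O(g)-\int u\cdot f .
\]
Since $A'-F=-\alpha$, we obtain
\[
\int_0^T\alpha\cdot\ell=\int_0^T\!\!\int u\cdot f+\ell^{in}\cdot A(0)+O(\|g\|_{L^2})+o(1).
\]
It remains to replace $u$ by $U$. On the Fourier side one sees that $\|\nabla^k\Gamma_\tau f(t)\|_\infty\leq C(r^2+\tau)^{-1-k/2}$. So the field $\Psi$ in \eqref{adjoint} satisfies $|\Psi|\leq C|\log r|$ and $|\nabla\Psi|+|\partial_t\Psi|\leq Cr^{-2}$. By Lemma \ref{lem:res},
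\[
|\calR_T(\Psi)|\leq C\big(\kappa^{1/2}|\log r|+\eps^{1/3}r^{-2}\big)\to0 .
\]
This proves the lemma for $d=2$.

\subsection{Dimension three}

We pass to $\eps u(\eps^2t,\eps x)$ and $\alpha(\eps^2t)$. This preserves the equations and the density, and it replaces $T,m,\ell,\omega$ by $T/\eps^2$, $m/\eps^3$, $\eps\ell$, $\eps^2\omega$. We keep the same letters until the end of Step 5. Thus $\calS^{in}\subset B_1$, $|\calS^{in}|\geq\theta$ and $q=\min(1,\|\alpha\|_{L^1}/m)$. The rescaled radius $r_\eps/\eps$ is a number $K\geq2$, chosen in Steps 2 and 3. Constants depend only on $\theta$, and from Step 4 on also on $K$.

The points of $B_1$ within distance $s$ of a line have measure $O(s^2)$. Hence $\bbJ=\mathrm{diag}(m\mathbb I,\calJ)$ and $\xi=(\ell,\omega)$ satisfy
\[
cm\leq\bbJ\leq Cm,\qquad|\xi|\leq C\|u\|_{L^2(\calS(t))}\leq Cg .
\]

\medskip\noindent\emph{Step 1. The resistance problem.}
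Let $V$ be the space of solenoidal $v\in L^6$ with $\nabla v\in L^2$ which are rigid on $\calS^{in}$. If $v=a+b\times y$ there, write $\xi(v)=(a,b)$. For $z\in\bbR^6$ let $W_z$ minimise $\|\nabla v\|_2$ among the $v\in V$ with $\xi(v)=z$. It is linear in $z$, and
\[
\int\nabla W_z:\nabla v=\calM z\cdot\xi(v)\qquad\text{for all }v\in V,
\]
with a symmetric matrix $\calM$. Sobolev's inequality gives $\calM\geq c$, and a competitor supported in $B_2$ gives $\calM\leq C$.

Outside $\overline{B_1}$, $W_z$ solves the Stokes system with a pressure $P_z$. Interior regularity and the representation by the Stokeslet \cite[Section V.3]{Galdi} give
\[
|\nabla^kW_z|+|y||\nabla^kP_z|\leq C_k|z||y|^{-1-k}\qquad\text{for }|y|\geq2 .
\]
Let $\chi_K=\chi(\cdot/K)$, and let $\mathcal B$ be the Bogovski\u{\i} operator of $B_{2K}\setminus\overline{B_K}$, obtained by scaling from $K=1$. It inverts the divergence on $C_c^\infty$ functions with zero mean, takes values in $C_c^\infty$, and gains one derivative in Sobolev norms \cite[Section III.3]{Galdi}. Set
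\[
W_z^1=\chi_KW_z-\mathcal B(\nabla\chi_K\cdot W_z),\qquad W_z^2=W_z-W_z^1,\qquad f_z=-\Delta W_z^2+\nabla\big((1-\chi_K)P_z\big).
\]
Then $W_z^1\in V$ and $f_z$ are supported in $B_{2K}$, and $|\nabla^kf_z|\leq C_k|z|K^{-3-k}$. Moreover
\begin{gather}
\int_0^\infty\Gamma_\tau f_z\,d\tau=W_z^2=0\quad\text{in }B_K,\label{far}\\
\int\nabla W_z^1:\nabla v+\int f_z\cdot v=\calM z\cdot\xi(v)\quad\text{for all }v\in V.\label{recip}
\end{gather}
Taking $v$ constant on $B_{2K}$, we see that $\int f_z$ consists of the first three components of $\calM z$.

We need two bounds for a field $G$ supported in $B_{2K}$ with $|\nabla^kG|\leq NK^{-3-k}$ for $k\leq6$:
\begin{gather}
\|\nabla^k\Gamma_\tau G\|_\infty\leq CN(K^2+\tau)^{-(3+k)/2}\qquad(k\leq2),\label{heat}\\
|\nabla\Gamma_\tau G(y)|\leq C_KN(1+\tau)^{-5/2}\qquad(|y|\leq2).\label{parity}
\end{gather}
The first follows from $|\hat G(\eta)|\leq CN(1+K|\eta|)^{-6}$. For the second, the symbol of $\nabla\Gamma_\tau$ is odd. So in the inversion formula we may replace $e^{iy\cdot\eta}\hat G(\eta)$ by $e^{iy\cdot\eta}\hat G(\eta)-\hat G(0)$, which is at most $C_KN|\eta|$ in size.

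\medskip\noindent\emph{Step 2. The adjoint equations of motion.}
Let $\mathbf Q=\mathrm{diag}(Q,Q)$ and $\calM(t)=\mathbf Q\calM\mathbf Q^T$. Given $Y\in C([0,T];\bbR^6)$, put $z=\mathbf Q^TY$ and, with $y=x-h(t)$,
\[
\varphi^1(t,x)=QW_z^1(Q^Ty),\qquad f(t,x)=\tilde f(t,y)=Qf_z(Q^Ty).
\]
Let $\Psi$ be as in \eqref{adjoint} and $\beta(t)=\Psi(t,h(t))$. By \eqref{heat}, $\|\beta\|_{L^\infty}\leq CK^{-1}\|Y\|_{L^\infty}$. We look for $Y$ and $Z=(a,b)$ such that
\begin{equation}\label{ode}
\bbJ Z'+\calG Z=\calM(t)Y-(\alpha,0),\qquad Z(T)=0,\qquad Y=Z-(\beta,0),
\end{equation}
where $\calG(a,b)=(0,\omega\times\calJ b)$. This matrix is chosen because
\begin{equation}\label{gyro}
\xi\cdot\calG Z=0,\qquad\calG Z\cdot Z=\tfrac12\bbJ'Z\cdot Z,\qquad|\calG|\leq Cm|\omega| .
\end{equation}
Suppose that $\bbJ X'+\calG X=\calM(t)X-P$ and $X(T)=0$. By \eqref{gyro}, the function $k=(\bbJ X\cdot X)^{1/2}$ satisfies $kk'\geq ck^2/m-Cm^{-1/2}|P|k$. Hence
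\begin{equation}\label{decay}
|X(s)|\leq\frac Cm\int_s^Te^{-c(t-s)/m}|P(t)|\,dt .
\end{equation}
The kernel has mass at most $C$, whatever the value of $m$. For given $\beta$ we solve \eqref{ode} for $Z$, and \eqref{decay} with $P=\calM(t)(\beta,0)+(\alpha,0)$ gives $\|Z\|_{L^\infty}\leq C(q+\|\beta\|_{L^\infty})$. The linear part of the affine map $Y\mapsto Z-(\beta,0)$ has norm at most $C/K$. For large $K$ we obtain a solution of \eqref{ode}, and
\[
\|Y\|_{L^\infty}+\|Z\|_{L^\infty}\leq Cq,\qquad F=\int f\,dx=\alpha+ma' .
\]
The functions $Z$ and $\beta$ are Lipschitz, hence so is $Y$, and $Y(T)=0$. For $t>T$ we set $Y=0$ and keep $h$ and $Q$ constant.

\medskip\noindent\emph{Step 3. Time derivatives.}
In Steps 3 to 5, $\|\cdot\|$ is the norm of $L^2(0,T)$. Let $Z^*=(\beta,0)+\calM(t)^{-1}(\alpha,0)$, which is bounded and vanishes at $T$. The difference $X=Z-Z^*$ satisfies \eqref{decay} with $P=\bbJ(Z^*)'+\calG Z^*$. So
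\[
\|X\|\leq Cm\big(\|\beta'\|+\|\alpha'\|+\|\omega\|\big).
\]
Since $\bbJ Z'=\calM(t)X-\calG Z$, the factor $m$ cancels, and
\begin{equation}\label{Zprime}
\|Z'\|+\|Y'\|\leq C\big(\|\beta'\|+\|\alpha'\|+\|\omega\|\big).
\end{equation}
To estimate $\beta'$, consider
\[
\Phi(s,y)=\Psi(s,h(s)+y)=\int_0^\infty\big(\Gamma_\tau\tilde f(s+\tau)\big)\big(y+h(s)-h(s+\tau)\big)\,d\tau .
\]
We have $|\nabla^k\partial_t\tilde f|\leq C_k(|Y'|+|\omega|)K^{-3-k}$. Differentiating in $s$, and using \eqref{heat} and Minkowski's inequality, we find
\[
\big\|\sup\nolimits_y|\partial_s\Phi|\,\big\|\leq CK^{-1}\big(\|Y'\|+\|\omega\|\big)+C\|\ell\| .
\]
As $\beta=\Phi(\cdot,0)$, we can absorb $\|Y'\|$ in \eqref{Zprime} if $K$ is large. We now fix $K$, and we have
\begin{equation}\label{Lambda}
\|Z'\|+\|Y'\|+\big\|\sup\nolimits_y|\partial_s\Phi|\,\big\|\leq C\Lambda,\qquad\Lambda=\|\alpha'\|+\|g\| .
\end{equation}

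\medskip\noindent\emph{Step 4. The field $\Psi$ is almost constant near the body.}
For $|y|\leq2$ we may subtract the identity \eqref{far} at time $s$ from the formula for $\Phi$:
\begin{align*}
\Phi(s,y)={}&\int_0^\infty\Big[\big(\Gamma_\tau\tilde f(s+\tau)\big)\big(y+h(s)-h(s+\tau)\big)-\big(\Gamma_\tau\tilde f(s+\tau)\big)(y)\Big]d\tau\\
&+\int_0^\infty\Gamma_\tau\big(\tilde f(s+\tau)-\tilde f(s)\big)(y)\,d\tau .
\end{align*}
Let $\lambda=|\ell|+|\omega|+|Y'|$ and $\lambda_\tau(s)=\int_s^{s+\tau}\lambda$, so that $\|\lambda_\tau\|\leq C\tau\Lambda$. We take the gradient, and apply \eqref{heat} with $k=2$ to the first integral and \eqref{parity} to the second. This gives
\begin{equation}\label{gradPhi}
\sup_{B_2}|\nabla\Phi(s)|\leq C\int_0^\infty\frac{\lambda_\tau(s)}{(1+\tau)^{5/2}}\,d\tau,\qquad\text{hence}\qquad\big\|\sup\nolimits_{B_2}|\nabla\Phi|\,\big\|\leq C\Lambda .
\end{equation}
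Without the gradient we get $|\beta|\leq C\int_0^\infty(1+\tau)^{-3/2}\min(1,\lambda_\tau)\,d\tau$. Since $\min(1,\lambda_\tau)\leq\lambda_\tau^{1/4}$, it follows that
\begin{equation}\label{beta}
\int_0^T|\beta|^8\leq C\Lambda^2 .
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Let $\varphi=\varphi^1+\Psi-c[\Psi]$, where $c[\cdot]$ is taken at scale one. This is a test field. It vanishes at time $T$, and its rigid part is $Y+(\beta,0)=Z$. The field $\psi=\varphi^1-c[\Psi]$ is supported in $B_{2K}(h)$. By \eqref{cbound}, \eqref{heat}, \eqref{Lambda} and \eqref{gradPhi},
\[
\|\psi\|_{L^\infty(0,T;H^1)}\leq C,\qquad\|\partial_t\psi\|_{L^2(0,T;L^2)}+\|\nabla c[\Psi]\|_{L^2(0,T;L^2)}\leq C\Lambda .
\]
Put $\mathcal E=\Lambda\|g\|+\|u(0)\|_2$. The nonlinear term in $\calR_T(\psi)$ is at most $C\|g\|^2\leq C\mathcal E$. Therefore, by \eqref{recip},
\[
\calR_T(\psi)=-\int_0^T\!\!\int\nabla u:\nabla\varphi^1+O(\mathcal E)=\int_0^T\!\!\int u\cdot f-\int_0^T\xi\cdot\calM(t)Y+O(\mathcal E).
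\]
By \eqref{ode} and \eqref{gyro}, $\xi\cdot\bbJ Z'=\xi\cdot\calM(t)Y-\alpha\cdot\ell$. The terms of \eqref{weak2} with the factor $\rho_\calS^{-1}$ are $O(\mathcal E)$, because $\rho_\calS^{-1}\bbJ$ is bounded. Inserting these identities and \eqref{adjoint} in \eqref{weak2}, we arrive at
\[
\int_0^T\alpha\cdot\ell=\int_0^T\!\!\int U\cdot f+m\ell(0)\cdot a(0)+\calJ(0)\omega(0)\cdot b(0)+O(\mathcal E).
\]

We multiply by $\eps$ and return to the original variables. The force becomes $\eps^{-3}f(t/\eps^2,x/\eps)$, and we set $A(t)=\sigma a(t/\eps^2)$ and $r_\eps=K\eps$. The rescaled norms of $g$, $\alpha'$ and $u(0)$ are $\eps^{-1/2}$, $\eps$ and $\eps^{-1/2}$ times the original ones. We obtain \eqref{fA} and \eqref{dual}, with
\begin{equation}\label{rest3}
|Rest_\eps|\leq C\Big(\|g\|^2+\eps^{3/2}\|\alpha'\|\,\|g\|+\eps^{1/2}\|u(0)\|_2+\sigma q\,\eps|\omega(0)|\Big).
\end{equation}
The last three terms tend to zero, by $\delta=\eps^{5/4}$, \eqref{apriori} and \eqref{H2}.

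For the unit ball, Stokes' formulas give $\calM=\mathrm{diag}(6\pi\mathbb I,8\pi\mathbb I)$. So $F-6\pi A/\sigma=-6\pi\beta(t/\eps^2)$. By \eqref{beta}, the eighth power of its $L^8(0,T)$ norm is at most $C(\eps^4\|\alpha'\|^2+\eps\|g\|^2)$, which tends to zero. \qed

\section{Proof of Theorem \ref{th:global}}

Under the hypotheses of the theorem, the energy inequality gives
\begin{equation}\label{stop}
\sup_{t\geq0}\ \se\big(|\lle(t)|+\eps|\omega_\eps(t)|\big)\leq C\sqrt{m_\eps}/\eps\to0 .
\end{equation}
In particular \eqref{H2} holds and Theorem \ref{th:light} applies. We begin with part (ii).

\subsection{The trajectory at singular times}

By \eqref{apriori} and Lemma \ref{lem:limit}, $\ue\to u$ in $L^3_{loc}$, and $p_\eps$ converges weakly in $L^{5/3}$ to the pressure $p$ of $u$. So \eqref{suitable} gives
\begin{equation}\label{lei}
2\limsup_{\eps\to0}\iint|\nabla\ue|^2\phi\leq\iint|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)u\cdot\nabla\phi .
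\end{equation}
Thus $u$ is a suitable weak solution. By \cite{CKN}, such a solution is locally bounded outside a relatively closed set $\mathcal Z\subset(0,\infty)\times\bbR^3$ whose one-dimensional Hausdorff measure is zero. Where $u$ is locally bounded, mollification yields the local energy equality. So if $\phi$ is supported outside $\mathcal Z$, the right-hand side of \eqref{lei} equals $2\iint|\nabla u|^2\phi$. Consequently $\ue\to u$ in $L^2_tH^1_x$, locally outside $\mathcal Z$.

Fix $T$, take $h$ from Theorem \ref{th:light}, and set $H(t)=\int_0^tu(s,h(s))\,ds$.

\begin{Lemma}\label{lem:local}
Let $I\times\overline{B_{3r}(x_0)}$ be a compact cylinder in $(0,T]\times\bbR^3$ disjoint from $\mathcal Z$. If $[s_\eps,t_\eps]\subset I$ and $\he(t)\in B_r(x_0)$ on $[s_\eps,t_\eps]$, then $[\he-H]_{s_\eps}^{t_\eps}\to0$.
\end{Lemma}

\begin{proof}
The proof of \eqref{rest3} uses only the weak formulation, so it applies on $[s_\eps,t_\eps]$, with $U_\eps$ started from $\ue(s_\eps)$. On this interval $g_\eps\to0$ in $L^2$, by the local strong convergence. By \eqref{stop}, both $Rest_\eps$ and $\lle(s_\eps)\cdot A(s_\eps)$ tend to zero.

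We claim that $U_\eps-u\to0$ in $L^1(s_\eps,t_\eps;L^\infty(B_{3r/2}(x_0)))$. We have $\ue(s_\eps)-u(s_\eps)\rightharpoonup0$. Hence the linear term $\Gamma_\tau(\ue-u)(s_\eps)$ tends to zero locally uniformly for each $\tau>0$, and it is dominated by $C\tau^{-3/4}$. For the nonlinear term, take $\zeta\in C_c^\infty(B_{3r}(x_0))$ equal to one on $B_{2r}(x_0)$. The contribution of $\zeta^2(\ue\otimes\ue-u\otimes u)$ tends to zero by \eqref{bilinear}. The remaining part is bounded in $L^\infty_tL^1_x$ and tends to zero in $L^1_{loc}$. Its contribution tends to zero too, since the kernel of $\Gamma_\tau\DIV$ is bounded by $C|x|^{-4}$. This proves the claim.

We conclude as in the proof of Theorem \ref{th:light}, with $\alpha_\eps=E_{t_\eps}n_\eps$.
\end{proof}

By \eqref{BV}, the graphs of $\bar h_\eps$ have bounded length. Parametrise them with constant speed as $(\tau_\eps(s),X_\eps(s))$, $s\in[0,1]$. A subsequence converges uniformly to a Lipschitz curve $(\tau,X)$, with $\tau$ nondecreasing. The function $D=X-H\circ\tau$ is absolutely continuous, and $D'=X'-u(\tau,h(\tau))\tau'$ almost everywhere. We distinguish three sets.
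\begin{itemize}
\item Where $\tau>0$ and $(\tau,X)\notin\mathcal Z$, the function $D$ is locally constant by Lemma \ref{lem:local}.
\item Where $(\tau,X)\in\mathcal Z$, the area formula gives $(\tau',X')=0$ almost everywhere. So $D'=0$ almost everywhere on this set.
\item Where $\tau=0$, Theorem \ref{th:light} on $[0,t]$ gives $|X|\leq\int_0^t\|u\|_\infty+C\sqrt{\calD(t)}$ for every $t\in(0,T]$. By weak continuity, $\calD(t)\leq\|u^{in}\|_2^2-\|u(t)\|_2^2$ tends to zero with $t$. Hence $D=0$ on this set.
\end{itemize}
It follows that $D\equiv0$. Therefore $\he\to H$ uniformly on $[0,T]$, and $h=H$. A diagonal argument in $T$ proves (ii).

\subsection{Construction of the solutions}

We fix $\eps$, drop it from the notation, and penalise the rigidity constraint, in the spirit of \cite{BCM}. Let $\chi_n^{in}\in C_c^\infty(\calS^{in})$ be nonnegative and increase to one on $\calS^{in}$, and put $\chi_n=\chi_n^{in}(Q^T(x-h))$. Let $\Pi$ be the orthogonal projection of $L^2(\chi_n\,dx)$ onto rigid fields. Let $j_s$ be a radial mollifier supported in $B_s$. With $\mu=\rho_\calS-1$, $v_\calS=\Pi v$ and $v^\flat=j_{1/n}*v$, consider
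\begin{equation}\label{pen}
\begin{gathered}
\partial_tv+\bbP\big[v^\flat\cdot\nabla v+\mu\chi_n\Pi(\partial_tv_\calS+v_\calS\cdot\nabla v_\calS)+n\chi_n(v-v_\calS)\big]=\Delta v,\\
h'=\ell=v_\calS(h),\qquad Q'=\nabla v_\calS\,Q,\qquad(v,h,Q)(0)=(\ue^{in},0,\mathbb I).
\end{gathered}
\end{equation}
On solenoidal fields, $1+\mu\bbP\chi_n\Pi$ is symmetric and bounded below by $\min(1,\rho_\calS)$. It differs from the identity by an operator of finite rank with smooth kernel. So we can solve for $\partial_tv$ and obtain $\partial_tv=\Delta v+\mathcal N(v,h,Q)$, where $\mathcal N$ is locally Lipschitz from $L^2\times\bbR^3\times SO(3)$ to $H^{-1}$. A contraction argument gives a local solution with $v\in C_tL^2\cap L^2_tH^1$ and $\partial_tv\in L^2_tH^{-1}$. Since $\chi_n$ is transported by $v_\calS$,
\begin{equation}\label{penen}
\frac d{dt}\Big(\|v\|_2^2+\mu\int\chi_n|v_\calS|^2\Big)+2\|\nabla v\|_2^2+2n\int\chi_n|v-v_\calS|^2=0 .
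\end{equation}
Hence the solution is global. For $\varphi$ solenoidal and rigid on the body, the penalisation drops out:
\begin{equation}\label{penweak}
\frac d{dt}\int(1+\mu\chi_n)v\cdot\varphi=\int v\cdot(\partial_t\varphi+v^\flat\cdot\nabla\varphi)+\mu\chi_nv_\calS\cdot(\partial_t\varphi+v_\calS\cdot\nabla\varphi)-\nabla v:\nabla\varphi .
\end{equation}

Let $n\to\infty$. The coefficients of $v_\calS$ are bounded, so a subsequence of $(h,Q)$ converges locally uniformly. Let $\tilde v_n=Q^Tv(t,h+Qy)$ be the velocity in the frame of the body. By \eqref{penen} and the $H^1$ bound, its distance in $L^2(\calS^{in})$ from rigid fields tends to zero in $L^2(0,T)$.

Choose solenoidal fields $\psi_i\in C_c^\infty$, rigid on $\calS^{in}$, which are dense in $L^2$ among solenoidal fields rigid on $\calS^{in}$. By \eqref{penweak} and the Arzel\`a-Ascoli theorem, along a subsequence each $\int\rho(0)\tilde v_n\cdot\psi_i$ converges uniformly on $[0,T]$. For all $\eta,R>0$ there is $k$ such that every solenoidal $w\in H^1$ satisfies
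\[
\|w\|_{L^2(B_R)}\leq\eta\|w\|_{H^1}+k\sum_{i\leq k}\Big|\int\rho(0)w\cdot\psi_i\Big|+k\inf_{w'\text{ rigid}}\|w-w'\|_{L^2(\calS^{in})} .
\]
Otherwise Rellich's theorem would produce a nonzero field, rigid on $\calS^{in}$ and orthogonal to all the $\psi_i$. Applying this inequality to $\tilde v_n-\tilde v_{n'}$, we see that $\tilde v_n$ converges in $L^2(0,T;L^2_{loc})$. Then so do $v$, $v^\flat$ and $v_\calS$. We pass to the limit in \eqref{penweak}, with smooth compactly supported fields carried by the frame of the body, and in \eqref{penen}. The limit $\ue$ is a Hopf-Leray weak solution.

\subsection{The local energy inequality}

It remains to prove \eqref{suitable} for these solutions. We work with the solution $v$ of \eqref{pen}, for $n$ large depending on $\eps$. The constants below may depend on $\phi$, but not on $\eps$ or $n$. Since $\int\chi_n|v_\calS|^2\leq\int_{\calS(t)}|v|^2\leq C\eps^2\|v\|_6^2$, and $|\mu|\int\chi_n|v_\calS|^2\leq C$ by \eqref{penen}, we have
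\begin{equation}\label{penbound}
|\ell|\leq C\eps^{-1/2}\|v\|_6,\qquad|\mu|\int\chi_n|v_\calS|^2\leq C(m/\eps)^{1/2}\|v\|_6 .
\end{equation}

Let $y=x-h(t)$, $\bar\phi(t)=\phi(t,h(t))$ and $\zeta=(1-\chi(y/4\eps))(\phi-\bar\phi)$. Then $\zeta=0$ for $|y|\leq4\eps$, and
\[
|\zeta|\leq C|y|,\qquad|\nabla\zeta|+\eps|\nabla^2\zeta|\leq C,\qquad|\bar\phi'|+|\partial_t\zeta|\leq C(1+|\ell|).
\]
We would like to test with $\bbP(\zeta v)$, which near the body is harmonic but not rigid. In a way related to Wolf's local pressure \cite{Wolf}, we remove this harmonic part. On solenoidal $L^2$ fields define
\[
\sZ\psi=\bbP(\zeta\psi),\qquad\sN\psi=\calC(j_\eps*\psi),\qquad\sT=(1-\sN)\sZ(1-\sN^*).
\]
The operator $\sT$ is symmetric. The field $\sZ\psi$ is harmonic in $B_{4\eps}(h)$, so $\sT\psi=0$ in $B_\eps(h)$ by the mean value property. We claim that $\sE=\sT-\sZ$ and its time derivative $\dot\sE$ satisfy
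\begin{equation}\label{Ebound}
\|\sE v\|_3\leq C\eps^{1/2}\|v\|_2,\quad\|\nabla\sE v\|_2\leq C\eps^{1/2}\|v\|_{H^1},\quad|\langle\dot\sE v,v\rangle|\leq C\eps(1+|\ell|)\|v\|_2\|v\|_6 .
\end{equation}

Write $\sE=-\sM-\sM^*+\sM\sN^*$ with $\sM=\sN\sZ$. The kernel of $\sN$ is $\eps^{-3}k(y/\eps,y'/\eps)$, with $k$ smooth and supported in $B_2\times B_3$. In particular $\sN^*$ is uniformly bounded on $L^2$ and on $H^1$. Away from the diagonal, the kernel of $\bbP$ is homogeneous of degree $-3$. Hence
\[
\sup_{B_{3\eps}(h)}|\sZ v|\leq C\int_{|y|>4\eps}\frac{|v|}{|y|^2}\leq C\min\big(\eps^{-1/2}\|v\|_2,\|v\|_{H^1}\big).
\]
The same quantity bounds $|\sM v|+\eps|\nabla\sM v|$, and $\sM v$ is supported in $B_{2\eps}(h)$. This gives the first two estimates of \eqref{Ebound} for $\sM$ and for $\sM\sN^*$. For $\sM^*v=\bbP(\zeta\sN^*v)$ they follow from
\[
|\zeta\sN^*v|+|y||\nabla(\zeta\sN^*v)|\leq C|y|^{-2}\mathbf 1_{|y|\geq4\eps}\|v\|_{L^1(B_{2\eps}(h))}.
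\]
Finally, differentiating the kernel of $\sN$ in time costs a factor $|\ell|/\eps$. So $\dot\sM v=\dot\sN\sZ v+\sN\bbP(\partial_t\zeta\,v)$ and $\sM\dot\sN^*v$ are bounded pointwise by $C\eps^{-3/2}(1+|\ell|)\|v\|_2$. They are supported in $B_{2\eps}(h)$, and $\|v\|_{L^1(B_{2\eps}(h))}\leq C\eps^{5/2}\|v\|_6$. This proves the third estimate.

We now test \eqref{pen} with $2\sT v$. The terms containing $\chi_n$ vanish, and the symmetry of $\sT$ gives
\[
\int\Big(-\langle\dot\sT v,v\rangle+2\langle v^\flat\cdot\nabla v,\sT v\rangle+2\langle\nabla v,\nabla\sT v\rangle\Big)\,dt=0 .
\]
By \eqref{penbound} and \eqref{Ebound}, replacing $\sT$ by $\sZ$ makes an error $O(\eps^{1/2})$. With $p=(-\Delta)^{-1}\DIV\DIV(v^\flat\otimes v)$, the result is
\[
2\iint|\nabla v|^2\zeta=\iint|v|^2(\partial_t\zeta+\Delta\zeta)+(|v|^2v^\flat+2pv)\cdot\nabla\zeta+O(\eps^{1/2}).
\]
Multiplying \eqref{penen} by $\bar\phi\geq0$ and using \eqref{penbound}, we get
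\[
2\iint|\nabla v|^2\bar\phi\leq\iint|v|^2\bar\phi'+C\sqrt m/\eps .
\]
We add the last two formulas. The function $\bar\phi+\zeta$ coincides with $\phi$ outside $B_{8\eps}(h)$ and differs from it by $O(\eps)$. When we replace it by $\phi$, the quadratic terms change by $O(\eps^{1/2})$, because $\|v\|_{L^2(B_{8\eps}(h))}\leq C\eps\|v\|_6$. The cubic terms change by $O(\eps^{3/10})$, because $v$ and $v^\flat$ are bounded in $L^{10/3}$ and $p$ is bounded in $L^{5/3}$.

Let $n\to\infty$. The integral in \eqref{suitable} is then at most $C(\eps^{3/10}+\sqrt{m_\eps}/\eps)$, which tends to zero. This proves (i). \qed

\appendix

\section{Truncated Stokeslets in the plane}\label{app:stokeslet}

For $F\in\bbR^2$, the Stokeslet and its pressure are
\[
G_F=\frac1{4\pi}\Big(-F\log|y|+\frac{(F\cdot y)y}{|y|^2}\Big),\qquad P_F=\frac{F\cdot y}{2\pi|y|^2}.
\]
They satisfy $-\Delta G_F+\nabla P_F=F\delta_0$. Set
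\[
V_F=-\frac1{4\pi}\nabla^\perp\big((1-\chi)(F\cdot y^\perp)\log|y|\big),\qquad f_F=-\Delta V_F+\nabla\big((1-\chi)P_F\big).
\]
The field $V_F$ is smooth, vanishes in $B_1$, and equals $G_F-F/4\pi$ outside $B_2$. So $f_F\in C_c^\infty(B_2)$. Moreover $\int f_F=F$, since $f_F-F\delta_0$ is a sum of derivatives of compactly supported distributions.

For $r\geq2\eps$ and $L=\log(r/\eps)$, define $f_F^r=r^{-2}f_F(\cdot/r)$ and
\[
\Theta_F^r(y)=V_F(y/\eps)-V_F(y/r)+\frac L{4\pi}F .
\]
This field is solenoidal, equals $LF/4\pi$ in $B_\eps$, and vanishes outside $B_{2r}$. In $B_{2r}$ we have $|\Theta_F^r|\leq C|F|\log(4r/|y|)$ and $|\nabla\Theta_F^r|\leq C|F|/|y|$. Hence, for $1\leq p<\infty$ and all solenoidal $v\in H^1$,
\begin{gather}
\|\Theta_F^r\|_p\leq C_pr^{2/p}|F|,\qquad\|\nabla\Theta_F^r\|_2\leq CL^{1/2}|F|,\label{thetabound}\\
\int\nabla\Theta_F^r:\nabla v=\int(f_F^\eps-f_F^r)\cdot v .\label{thetaeq}
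\end{gather}

\section{A Poincar\'e inequality for rigid fields}

In the plane, connectedness makes any lower bound on the volume of the body unnecessary.

\begin{Lemma}\label{lem:poincare}
Let $d=2$ and $\eps<1/2$. Let $v\in H^1(\bbR^2)$ equal $a+bx^\perp$ on $\calS^{in}$, and let $\bar v$ be its mean over $B_{2\eps}$. Then, with a universal constant,
\[
|a-\bar v|\leq C\|\nabla v\|_{L^2(B_{2\eps})},\qquad|a|\leq C|\log\eps|^{1/2}\|v\|_{H^1}.
\]
\end{Lemma}

\begin{proof}
Let $N=\|\nabla v\|_{L^2(B_{2\eps})}$, and choose $x_0\in\partial\calS^{in}$ with $|x_0|=\eps$. As the centre of mass is the origin, $\calS^{in}$ contains a point $x$ with $x\cdot x_0\leq0$, and so $|x-x_0|\geq\eps$. By connectedness, every circle $\partial B_s(x_0)$ with $0<s<\eps$ meets $\calS^{in}$.

By Poincar\'e's inequality and Fubini's theorem, there are radii $s_1\in(\eps/8,\eps/4)$ and $s_2\in(\eps/2,\eps)$ such that on both circles
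\[
\int_{\partial B_{s_i}(x_0)}\eps^{-2}|v-\bar v|^2+|\nabla v|^2\leq CN^2/\eps .
\]
We may also require that on these circles $v$ is an $H^1$ function which agrees with $a+bx^\perp$ inside $\calS^{in}$. The one-dimensional Sobolev inequality gives $|v-\bar v|\leq CN$ on both circles. Hence $|a+bx^\perp-\bar v|\leq CN$ at two points of $B_\eps$ at distance at least $\eps/4$ from each other. It follows that $\eps|b|\leq CN$, and then that $|a-\bar v|\leq CN$.

Finally, $|\bar v|\leq C\int\min\big(1,(\eps|\xi|)^{-3/2}\big)|\hat v|\,d\xi\leq C|\log\eps|^{1/2}\|v\|_{H^1}$ by the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
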